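# Maximum likelihood is not rate-optimal in Wicksell's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Wicksell's corpuscle problem, the isotonic inverse estimator is efficient at the rate $\sqrt{\log n/n}$. For its main tuning-free competitor, the sieved nonparametric maximum likelihood estimator, only consistency has been known. We determine its exact first-order asymptotics when the squared radii have a positive Lipschitz density on $[0,1]$. At every interior point, its error is dominated by an explicit, strictly positive, deterministic bias of order $n^{-1/3}\log n$. Smooth functionals that can be estimated at the rate $n^{-1/2}$ acquire a bias of order $n^{-1/3}$.

## 1. Introduction and result

### The model

Spheres whose squared radii have distribution function $F$ are cut by a plane [1]. We observe an i.i.d. sample of squared radii of the circular sections. Let $k(t)=t^{-1/2}1\{t>0\}$. For a measure or density $\Lambda$ on $[0,\infty)$, put
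$$K\Lambda(z)=\int k(s-z)\,d\Lambda(s),\qquad K^*\Lambda(s)=\int k(s-z)\,d\Lambda(z).$$
Let $d\mu=dF/(2\int\sqrt s\,dF)$. The observations have law $G$ with density $g=K\mu$. Since $k*k=\pi$ on $(0,\infty)$,
$$V(x):=Kg(x)=\pi\mu(x,\infty),\qquad F(x)=1-V(x)/V(0).$$

### Previous results

Groeneboom and Jongbloed [2] showed that the minimax rate for $F(x)$ is $\sqrt{\log n/n}$ and that the isotonic inverse estimator attains it. Golubev and Levit [3] found the efficient variance. Gili, Jongbloed and van der Vaart [4] proved that the isotonic estimator attains this variance adaptively. They later treated locally constant $F$ [5] and an isotonized posterior [6].

Much less is known about maximum likelihood. The unrestricted likelihood is unbounded. Jongbloed [7] therefore introduced a sieved maximum likelihood estimator (MLE) and proved its strong consistency. Chan and Qin [8] gave an EM method for a multisample version of the problem. Van der Jagt, Jongbloed and Vittorietti [9] used the sieve with jumps at the observations for other convex particles, again proving consistency.

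To my knowledge, no rate of convergence has been established for the sieved MLE. Its efficiency for smooth functionals in other inverse problems [10] suggests that it should match the isotonic estimator. We show that it loses a power of $n$.

### The estimator

Let $Z_1<\dots<Z_n$ be the ordered observations. Add any point $Z_{n+1}\in(Z_n,C_0]$, where $C_0>1$ is fixed. Alternatively, take a sample of size $n+1$ and omit its largest point from the likelihood. The proof covers both conventions.

Call $(Z_j,Z_{j+1}]$ cell $j$, and let $\Delta_j$ be its length. Fix $\kappa\ge1$, and let $P_j$ be a probability measure on cell $j$ with
$$\int(s-Z_j)^{-1/2}\,dP_j(s)=\kappa\Delta_j^{-1/2}.$$
The MLE $\hat\mu=\sum_{j\le n}\hat m_jP_j$ maximizes $\sum_{i\le n}\log K\Lambda(Z_i)$ over nonnegative combinations $\Lambda$ of the $P_j$ for which $K\Lambda$ is a probability density. Put
$$\hat g=K\hat\mu,\qquad \hat V=K\hat g,\qquad \hat F=1-\hat V/\hat V(0).$$
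Jumps at the observations give $\kappa=1$. Jumps at the midpoints give $\kappa=\sqrt2$. A piecewise linear $\hat F$ gives $\kappa=2$.

### The theorem

Assume that **$F$ is supported on $[0,1]$ and has a strictly positive Lipschitz density there.** Let $f$ be the density of $\mu$. Define on $(0,1)$
$$\lambda=\Big(\frac{\kappa^2}{3f}\Big)^{1/3},\qquad \beta(z)=\frac1\pi\Big(\frac{\lambda(0)}{\sqrt z}+K^*\lambda'(z)\Big),\qquad b=g\beta-f\lambda,$$
with $b=0$ elsewhere. Then $K^*\beta=\lambda$, and hence $\int b=0$.

**Theorem.** *Let $c_F=g(0)\lambda(0)/(3\pi V(0))>0$.*

**(a)** *For every $x\in(0,1)$,*
$$\hat F(x)-F(x)=c_F\,(1-F(x))\,\frac{\log n}{n^{1/3}}+O_P\Big(\frac{\sqrt{\log n}}{n^{1/3}}\Big).$$

**(b)** *For every $x\in(0,1)$, $n^{1/3}(\hat V(x)-V(x))\to Kb(x)$ in probability. At the origin,*
$$\hat V(0)/V(0)=1+c_F\,n^{-1/3}\log n+O_P(n^{-1/3}\sqrt{\log n}).$$

**(c)** *For every $\varphi\in C^2[0,C_0]$, $n^{1/3}\int\varphi\,(\hat g-g)\to\int\varphi b$ in probability.*

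**(d)** *For some $C<\infty$, $\|\hat V-V\|_\infty+\|\hat F-F\|_\infty=O_P(n^{-1/3}\log^Cn)$.*

Thus the MLE misses the optimal rate for every such $F$, at every interior point, and for every $\kappa$. For uniform $F$ and $\kappa=1$, the constant is $c_F=\frac{2}{3\pi^2}(4/9)^{1/3}\approx0.052$. The function $b$ never vanishes identically, because $b(z)\sim g(0)\lambda(0)/(\pi\sqrt z)$ as $z\downarrow0$.

The theorem does not cover densities that vanish at an endpoint, or coarser sieves chosen with a tuning parameter.

### Where the cube root comes from

This paragraph is motivation only. Suppose that a unit of mass near $Z_j$ has price $u$ in the normalized log-likelihood. The best mass for cell $j$ then maximizes $n^{-1}\log(g+\kappa m\Delta_j^{-1/2})-um$, so
$$m=\big(1/(nu)-g\sqrt{\Delta_j}/\kappa\big)_+ .$$
Very short spacings have intensity $n^2g^2\,dz\,d\Delta$. The resulting mass per unit length is $\kappa^2/(3nu^3)$, which equals $f$ only if $u=n^{-1/3}\lambda$. So the mass sits in spacings of length about $n^{-4/3}$, and the nonzero price distorts the fit by order $n^{-1/3}$.

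The proof turns this into an explicit approximate solution of the likelihood equations and shows that the MLE is close to it. It uses three standard ideas: duality for mixture likelihoods [11], score equations for smooth functionals [10], and Caccioppoli's localization of an energy inequality.

## 2. Preliminaries

Write $\varepsilon=n^{-1/3}$, $L=\log n$ and $B=L^{20}$. Throughout, $n$ is large.

The symbols $\lesssim$, $\asymp$ and $O$ hide constants depending on $F,\kappa,C_0$. **The symbols $\preceq$ and $\tilde O$ may also hide a fixed power of $L$.** The letter $J$ denotes an interval, and $\mathbb G_n=n^{-1}\sum_{i\le n}\delta_{Z_i}$. A subscript on a function denotes evaluation at an observation, as in $g_j=g(Z_j)$.

We convert bounds on intervals into bounds on Abel integrals using
$$\min(k(t),1/u)=\tfrac12\int_{u^2}^\infty v^{-3/2}\,1\{0<t<v\}\,dv. \tag{1}$$

### The likelihood equations

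Put $A_{ij}=KP_j(Z_i)$ and $c_j=\int2\sqrt s\,dP_j$. The matrix $A$ is upper triangular. For $s$ in cell $j$ and $i\le j$, we have $(s-Z_i)/(Z_{j+1}-Z_i)\ge(s-Z_j)/\Delta_j$. Hence
$$A_{jj}=\kappa\Delta_j^{-1/2},\qquad A_{ij}\le\kappa(Z_{j+1}-Z_i)^{-1/2}\quad(i\le j). \tag{2}$$
The vector $\hat m$ is the unique maximizer of $n^{-1}\sum_i\log(Am)_i-\sum_jc_jm_j$ over $m\ge0$. With $\hat y_i=1/\hat g_i$, it satisfies
$$\hat\sigma_j:=c_j-\frac1n\sum_iA_{ij}\hat y_i\ge0,\qquad \hat m_j\hat\sigma_j=0. \tag{3}$$

### Deterministic profiles

Let $a=g(0)\lambda(0)/\pi^2$. On $(0,1)$ define
$$f_n(z)=f(z)+\frac{a\varepsilon}{z^{3/4}(z+\varepsilon)^{1/4}},\qquad U=\varepsilon\Big(\frac{\kappa^2}{3f_n}\Big)^{1/3},\qquad \nu=\frac1\pi K^*U',$$
$$p=\frac{\kappa^2}{ngU^2},\qquad \tau(z)=n^{-1/2}z^{-1/2}(1-z)^{-3/4},\qquad e=\Big|\frac{Kf_n}{g}-1-\nu\Big|.$$
Set $f_n=\nu=0$ beyond $1$. Since $U(0+)=0$, we have $K^*\nu=U$ on $(0,1]$. Here $U$ is the price, corrected near the origin.

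**Lemma 1.** *On $(0,1)$,*
$$g\asymp\sqrt{1-z},\qquad U\asymp\varepsilon\min\{1,(z/\varepsilon)^{1/4}\},\qquad p\asymp\varepsilon/g+(nz)^{-1/2},$$
$$|g'|\lesssim \frac g{1-z},\qquad |U'|\lesssim \frac Uz,\qquad |\nu|\lesssim\min\{(nz)^{-1/4},\varepsilon z^{-1/2}\}\lesssim\sqrt p .$$
*For $z\le\varepsilon$ we have $e\lesssim(nz)^{-1/4}$. For $z\ge\varepsilon$,*
$$|\nu-\varepsilon\beta|\lesssim\varepsilon^{3/2}/z,\qquad e\lesssim\varepsilon+\varepsilon^{3/2}/z .$$
*In particular, $\int_0^1e^2\lesssim\varepsilon^2$.*

*Proof.* We have $g(z)=\sqrt{1-z}\int_0^1f(z+t(1-z))t^{-1/2}dt$, and the integral is positive and Lipschitz in $z$. This and the definitions give the claims on $g,U,p$.

For $z\le\varepsilon$, both $|\nu|$ and $K(f_n-f)$ are $O((nz)^{-1/4})$, because $|U'(s)|$ and $(f_n-f)(s)$ are $O(\varepsilon^{3/4}s^{-3/4})$.

Let $z\ge\varepsilon$ and $R=\varepsilon\lambda-U$. Then $|R|\lesssim\varepsilon$, and $|R(s)|+s|R'(s)|\lesssim\varepsilon^2/s$ for $s\ge\varepsilon/2$. Splitting the integral in $\pi(\varepsilon\beta-\nu)=(K^*R)'$ at $z/2$ gives
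$$|\varepsilon\beta-\nu|(z)\lesssim z^{-3/2}\!\int_0^{z/2}\!|R|+z^{-1/2}|R(z/2)|+z^{1/2}\sup_{[z/2,z]}|R'|\lesssim\frac{\varepsilon^2(1+\log(z/\varepsilon))}{z^{3/2}}\lesssim\frac{\varepsilon^{3/2}}z .$$
For $\varepsilon\le z\le\frac12$, the identity $\int_z^\infty s^{-1}(s-z)^{-1/2}ds=\pi z^{-1/2}$ gives
$$K(f_n-f)=\pi a\varepsilon z^{-1/2}+O(\varepsilon+\varepsilon^2z^{-3/2}),$$
while $g\beta=\pi az^{-1/2}+O(1)$. For $z\ge\frac12$, both $K(f_n-f)/g$ and $\nu$ are $O(\varepsilon)$. The bounds on $e$ follow. ∎

Define
$$I=[B^3/n,\;1-B^2\varepsilon^2],\qquad \zeta(s)=n^{-1/2}\big((1-s)_++\varepsilon^2\big)^{-1/4}+\sqrt{(s-1)_+}.$$
The function $\zeta$ is increasing and $\zeta(1)=\varepsilon$. By Lemma 1, on $I$,
$$p\lesssim B^{-1},\quad B\tau\lesssim B^{-1/2},\quad p^{3/2}\lesssim\tau\lesssim p,\quad \zeta\asymp(ng)^{-1/2}\asymp U\sqrt p,\quad \frac1{ng}\lesssim p^2z(1-z). \tag{4}$$
The last bound also gives $U^2\lesssim p\,z(1-z)$. Thus, near a point of $I$, the functions $g,U,p,\zeta$ change by a factor $1+O(p^2)$ over distance $1/(ng)$. They change by a factor $1+O(p)$ over distance $U^2$ or $L^2/(ng)$. We use this without further comment.

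## 3. An approximate solution of the likelihood equations

For $Z_j\in I$ define, with the convention $Z_0=-\infty$,
$$\xi_j=ng_j\Delta_j,\qquad \eta_j=\min\{1,ng_j(Z_{j+1}-Z_{j-1})\},\qquad \rho_j=\min\{1,L^3\sqrt{p_j/\eta_j}\},$$
$$\alpha_j=\min\{1,\sqrt{\xi_j/p_j}\},\qquad \alpha_j'=\min\{1,(1-\rho_j)\sqrt{\xi_j/p_j}\}.$$
The factor $1-\rho_j$ corrects for clusters of three or more observations. Note that $\rho_j\ge\sqrt{p_j}$ and $(1-\rho_j)\alpha_j\le\alpha'_j\le\alpha_j$.

Call $j$ *short* if $Z_j\in I$ and $\xi_j\le4L^6p_j$. If $Z_j\in I$ and $j$ is not short, then $\rho_j\le\frac12$ and $\alpha_j=\alpha_j'=1$. Put $\bar\rho_j=\rho_j$ if $j$ is short, $\bar\rho_j=1$ if $Z_j\notin I$, and $\bar\rho_j=0$ otherwise.

Let $w=(1-\nu-B\tau)/(1-p/3)$. On $I$,
$$w=1+o(1),\qquad w\le1+O(\sqrt p),\qquad w=1-\nu+\tilde O(p)=1+\tilde O(\sqrt p). \tag{5}$$
Our approximations to $\hat m$ and $\hat y$ are
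$$m_j=\frac{1-\alpha_j}{nU_j},\qquad y_j=\frac{w_j\alpha_j'}{g_j}\qquad(Z_j\in I),$$
with $m_j=y_j=0$ if $Z_j\notin I$. Put
$$\mu^\circ=\sum_jm_jP_j,\qquad g^\circ=K\mu^\circ,\qquad Y=\frac1n\sum_iy_i\delta_{Z_i}.$$
For $Z_j\in I$, the definition of $p$ gives
$$A_{jj}=ng_jU_j\sqrt{p_j/\xi_j}. \tag{6}$$

### Concentration

**Lemma 2.** *There is a deterministic function $\bar y$, zero off $I$ and equal to $1-\nu-B\tau+O(L^{12}\tau)$ on $I$, such that the following hold on an event $\Omega_n$ with $\mathbb P(\Omega_n)\to1$.*

1. *Every interval of $G$-measure $L^2/n$ contains an observation. Every interval of $G$-measure $1/n$ contains at most $2L^2$ observations. For all $J$, $|(\mathbb G_n-G)(J)|\preceq\sqrt{|J|/n}+1/n$.*
2. *For $s\le1$ and $J\subset[0,s]$, $\;|Y(J)-\int_J\bar y|\lesssim L^4\big(\zeta(s)\sqrt{|J|}+\zeta(s)^2\big)$.*
3. *For $z\in I$ and $J\subset[z,1]$, $\;|\mu^\circ(J)-\int_Jf_n|\preceq g(z)p(z)\big(\sqrt{|J|}+U(z)\big)$. Moreover, $[z,z+U(z)^2]$ contains $\tilde O(1)$ points $Z_j$ with $m_j>0$.*
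4. $\sup_J|\mu^\circ(J)-\mu(J)|\preceq\varepsilon$.

*Proof.* Replace the sample by a Poisson process of intensity $ng$. All failure probabilities below are $O(\exp(-cL^2))$. Conditioning on exactly $n$, or exactly $n+1$, points multiplies them by $O(\sqrt n)$. So it suffices to treat the Poisson process. The first two claims of (1) are Poisson tail bounds.

Let $\iota_j\in[0,1]$ be a mark determined by the configuration within distance $1/(ng_j)$ of $Z_j\in I$. Let $\bar\iota(z)$ be its mean for a point inserted at $z$, and let $v\ge0$ be a deterministic function. We claim that, for all $J\subset I$,
$$\Big|\frac1n\sum_{Z_j\in J}v_j\iota_j-\int_Jv\bar\iota g\Big|\lesssim L^4\Big\{\Big(\frac1n\int_Jv^2\bar\iota g\Big)^{1/2}+\frac{\sup_Jv}n\Big\}. \tag{7}$$

Partition $[0,1]$ into blocks of $G$-measure $1/n$. Replace the sum over a block by zero if the block has more than $L^2$ points. This changes its mean by $O(\exp(-cL^2)\sup v)$. The truncated sum is at most $L^2\sup v$. By Cauchy–Schwarz and the Mecke formula, its second moment is at most $L^2n\int v^2\bar\iota g$, the integral being over the block. Block sums in the same residue class modulo 5 are independent. Bernstein's inequality and a union bound give (7) for all unions of consecutive blocks. The two incomplete end blocks contribute $O(L^2\sup_Jv/n)$.

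With $v=\iota=1$, this argument applies on all of $[0,1]$ and completes (1).

For a point inserted at $z\in I$, its two adjacent spacings, multiplied by $ng(z)$, are independent. Each has density $1+O(t+p^2)$ at $t\le1$. Hence
$$\mathbb E(1-\alpha)=\frac p3\,(1+O(p)),\qquad \mathbb E(\alpha-\alpha')\le L^3\,\mathbb E\big[\sqrt{\xi/\eta};\ \xi\le4L^6p\big]\lesssim L^{12}p^{3/2}.$$
Take $\bar y=w\,\mathbb E\alpha'$. Then (7) with $v=w/g$ and $\iota=\alpha'$ gives (2).

For (3), use $v=1/U$ and $\iota=1-\alpha$. The mean density is $\frac{gp}{3U}(1+O(p))=f_n(1+O(p))$. The function $U$ is increasing up to constants, and $gp\asymp1/(nU^2)$. So the right side of (7) has the required size. Three further errors remain:

- Since $f_n/g\lesssim(s(1-s))^{-1/2}$ on $I$, we have $\int_{J\cap I}f_np\lesssim g(z)p(z)\sqrt{|J|}$.
- The cells cut by the endpoints of $J$ have mass $O(1/(nU(z)))$.
- The $f_n$-mass to the right of $I$ is $\tilde O(\varepsilon^2)\preceq1/(nU(z))$.

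The counting claim in (3) is (7) with $v=1$ and $\iota=1\{\xi<p\}$.

For (4), apply (3) on dyadic intervals $[z,2z]$, where its bound is $\tilde O(\varepsilon)$. Then use $\int_0^{B^3/n}f_n\preceq n^{-1/2}$ and $\int_0^1(f_n-f)\preceq\varepsilon$. ∎

We work on $\Omega_n$ from now on. For $j<n$ we have $\Delta_j\lesssim L^2/(ng_j)$ and $\Delta_j\preceq\varepsilon^2$. Also $Z_1\lesssim L^2/n$ and $1-Z_n\lesssim L^2\varepsilon^2$, so $Z_1,Z_n\notin I$. Only $\tilde O(1)$ observations lie outside $I$.

### Dual feasibility

Define
$$Q(s)=2\sqrt s-K^*Y(s),\qquad \sigma_j=\int Q\,dP_j=c_j-\frac1n\sum_iA_{ij}y_i,\qquad N=(1-\nu)\,dz-Y .$$
Thus $Q=U+K^*N$ on $(0,1]$.

**Lemma 3.**

1. *$\sigma_j\ge0$ for every $j$, and $\sigma_j\preceq U_j\rho_j$ if $m_j>0$.*
2. *$\int|Q|\,dP_j\preceq U_{j+1}+\zeta_{j+1}$ for $j<n$.*
3. *$|N(J)|\preceq\zeta(s)\sqrt{|J|+\varepsilon^2}$ for $J\subset[0,s]$ and $s\le C_0$.*
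4. *$|K^*N(s)|\preceq\zeta(s)$ for $Z_n<s\le C_0$.*

*Proof.* Let $N_0=1-\nu-\bar y$. It equals $(1+o(1))B\tau$ on $I$ and $1-\nu$ off $I$. Therefore, on $(0,1)$,
$$|N_0|\preceq\frac{\zeta(z)}{\sqrt{z(1-z+\varepsilon^2)}},\qquad N_0\ge c\min(1,B\tau)-C(nz)^{-1/4}1\{z<B^3/n\}. \tag{8}$$
The first bound and Lemma 2(2) give part 3, since $N$ is Lebesgue measure beyond $1$. Part 4 follows from part 3 and (1) with $u=\varepsilon$, because $N$ has bounded density on $(s-\varepsilon^2,s)$.

Now let $s\le1$. Truncate the kernel at height $1/\zeta(s)$, and use (1) and Lemma 2(2). This gives
$$Q(s)=U(s)+K^*N_0(s)+O(L^5\zeta(s))-\frac1n\sum_iy_i\big(k(s-Z_i)-1/\zeta(s)\big)_+ . \tag{9}$$
By (8), $|K^*N_0|\preceq\zeta$. In particular $Q\le U+\tilde O(\zeta)$.

Suppose that $s$ lies in cell $j$ and $Z_j\in I$. The second bound in (8) gives
$$K^*N_0(s)\ge cB\int_{s/2}^sk(s-z)\tau(z)\,dz-CB^{3/4}n^{-1/2}\gtrsim B\zeta_j .$$
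Also $U(s)=U_j+O(\zeta_j)$. Integrate (9) against $P_j$. By (6), the term $i=j$ of the sum contributes $O(\zeta_j)$ plus
$$y_jA_{jj}/n=w_jU_j\alpha_j'\sqrt{p_j/\xi_j}\le w_jU_j(1-\rho_j),$$
with equality if $m_j>0$. Dropping the terms $i<j$ and using (5) gives, when $m_j>0$,
$$\sigma_j\le U_j\rho_j+\tilde O(\zeta_j)\preceq U_j\rho_j.$$

Only $O(L^2)$ terms with $i<j$ are nonzero. By (2), each contributes $O(U_j\sqrt{p_j/\eta_j})$. If $\rho_j<1$, their total is therefore at most $U_j\rho_j/2$. By (5),
$$\sigma_j\ge U_j-w_jU_j(1-\rho_j)-U_j\rho_j/2+cB\zeta_j\ge0 .$$
If $\rho_j=1$ or $Z_j\notin I$, then $y_j=0$. For $j>1$, the function $Q$ then increases across cells $j-1$ and $j$, so $\sigma_j\ge\sigma_{j-1}$. Since $\sigma_1=c_1>0$, induction proves part 1.

Finally, $\sigma_j\ge0$ implies $\int|Q|\,dP_j\le2\int Q_+\,dP_j$, which gives part 2. ∎

### The defect

An exact solution would satisfy $y_ig_i^\circ=1$. Put
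$$D_i=\big(1-\sqrt{y_ig_i^\circ}\big)^2,\qquad D(J)=\frac1n\sum_{Z_i\in J}D_i,\qquad S(J)=\frac1n\sum_{Z_i\in J}\bar\rho_i^{\,2},$$
$$T=\frac1n\sum_i\big(1\{\bar\rho_i>0\}+p_i1\{Z_i\in I\}\big).$$

**Lemma 4.** *We have $\mathbb E[T;\Omega_n]\preceq\varepsilon$. For deterministic $J\subset[0,1]$ with $|J|\ge\varepsilon^2$,*
$$\mathbb E[S(J);\Omega_n]\preceq\varepsilon^2\sqrt{|J|},\qquad \mathbb E[D(J);\Omega_n]\le C\int_Je^2+\tilde O(\varepsilon^2\sqrt{|J|}).$$

*Proof.* We bound sums over neighbouring observations by sums over all ordered pairs or triples of distinct observations. Around a point $z\in I$, each additional point is then integrated against a bounded multiple of Lebesgue measure in the scaled distance $t=ng(z)|z'-z|$. Points outside $I$ contribute $\tilde O(1/n)$ throughout. By Lemma 1,
$$\int_Igp\lesssim\varepsilon,\qquad \int_{J\cap I}gp^2\preceq\varepsilon^2\sqrt{|J|}.$$

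Requiring an index to be short gives a factor $\tilde O(p)$, which proves the bound on $T$. Integrating $\rho^2$ over the left neighbour gives a further factor
$$\tilde O\Big(p+\int_0^1\min(1,p/t)\,dt\Big)=\tilde O(p).$$
This proves the bound on $S$.

For $Z_i\in I$, equation (6) gives $g_i^\circ=g_i(1/\alpha_i-1)+a_i$, where $a_i=\sum_{j>i}A_{ij}m_j$. Hence
$$y_ig_i^\circ-1=\Big(\frac{\alpha_i'}{\alpha_i}-1\Big)+(w_i-1)\alpha_i'\Big(\frac1{\alpha_i}-1\Big)+\alpha_i'\Big(\frac{w_ia_i}{g_i}-1\Big).$$
The first two terms are $\tilde O(\bar\rho_i)$.

To estimate $a_i$, truncate the kernel at height $1/U_i$, and use (1) and Lemma 2(3). The truncation changes $Kf_n(Z_i)$ by $O(f_n(Z_i)U_i)=O(g_ip_i)$. The truncated contribution of cell $i$ is at most $m_i/U_i\lesssim g_ip_i$. Therefore
$$\frac{a_i}{g_i}=\frac{Kf_n(Z_i)}{g_i}+\tilde O(p_i)+O\Big(\sum_jx_{ij}\Big),\qquad x_{ij}=\Big(\frac{p_i}{ng_i(Z_j-Z_i)}\Big)^{1/2}.$$
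The sum runs over the $\tilde O(1)$ indices $j>i$ with $m_j>0$ and $Z_j-Z_i\le U_i^2$. By (5) and $\nu^2\lesssim p$, we have $wKf_n/g=1+O(e)+\tilde O(p)$.

Let $\Phi(t)=\min(t,t^2)$. Then $(1-\sqrt r)^2\le\Phi(|r-1|)$, and $\Phi(\sum_{l\le q}t_l)\le q^2\sum_{l\le q}\Phi(t_l)$. Thus
$$D_i\le Ce_i^2+\tilde O\Big(p_i^2+\bar\rho_i^{\,2}+\sum_j\Phi(x_{ij})\Big).$$
Summing over triples $(Z_i,Z_j,Z_{j+1})$, the last term contributes to $\mathbb E[D(J);\Omega_n]$ at most
$$\tilde O\Big(\int_{J\cap I}gp\int_0^{\kappa^2/p}\Phi(\sqrt{p/t})\,dt\,dz\Big)=\tilde O\Big(\int_{J\cap I}gp^2\Big).\qquad∎$$

By Markov's inequality we may shrink $\Omega_n$, keeping $\mathbb P(\Omega_n)\to1$, so that
$$D([0,1])+S([0,1])\preceq\varepsilon^2,\qquad T\preceq\varepsilon. \tag{10}$$
Sections 4 and 5 are deterministic on this event.

## 4. Comparison with the MLE

Put
$$r_i=y_i\hat g_i,\qquad t_i=g_i^\circ/\hat g_i,\qquad E_i=(\sqrt{r_i}-\sqrt{t_i})^2+D_i .$$
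Since $D_i=(1-\sqrt{r_it_i})^2$,
$$(y_i-\hat y_i)(\hat g_i-g_i^\circ)=(r_i-1)(1-t_i)=E_i-2D_i .$$
For $u,v\ge0$ we have $|u-1|\le|u-\sqrt{uv}|+|\sqrt{uv}-1|\le|u-v|+|uv-1|$. Apply this with $u=\sqrt{r_i}$ and $v=\sqrt{t_i}$, and note that $|E_i-2D_i|\le E_i$. We obtain
$$|r_i-1|\lesssim\sqrt{E_i}+E_i,\qquad (y_i-\hat y_i)g_i^\circ=(r_i-1)t_i=r_i-1+O(E_i). \tag{11}$$

Let $\chi_j\in[0,1]$ be weights. Expand $\sum_j\chi_j(\hat m_j-m_j)(\hat\sigma_j-\sigma_j)$ once using (3), and once using $\hat\sigma_j-\sigma_j=n^{-1}\sum_iA_{ij}(y_i-\hat y_i)$. This gives the exact identity
$$\frac1n\sum_i\chi_iE_i+\sum_j\chi_j\big[m_j\hat\sigma_j+(\hat m_j-m_j)_+\sigma_j\big]=\frac2n\sum_i\chi_iD_i+\sum_j\chi_j(m_j-\hat m_j)_+\sigma_j-\mathcal C, \tag{12}$$
where
$$\mathcal C=\frac1n\sum_i(y_i-\hat y_i)\sum_jA_{ij}(\chi_j-\chi_i)(\hat m_j-m_j).$$
Every term on the left of (12) is nonnegative.

**Lemma 5.** *If $m_j>0$, then*
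$$n(m_j-\hat m_j)_+\sigma_j\le\tfrac18(E_j+E_{j+1})+\tilde O(\bar\rho_j^{\,2}+\bar\rho_{j+1}^{\,2}). \tag{13}$$
*Consequently,*
$$\frac1n\sum_iE_i\preceq\varepsilon^2,\qquad \sum_j(m_j\hat\sigma_j+m_j\sigma_j+\hat m_j\sigma_j)\preceq\varepsilon^{3/2}. \tag{14}$$

*Proof.* We first show that
$$nU_j(m_j-\hat m_j)_+\le C(\sqrt{E_j}+\sqrt{E_{j+1}})+\tilde O(\bar\rho_j+\bar\rho_{j+1}). \tag{15}$$
The left side is at most 1. If $j+1$ is short, then $\eta_{j+1}\preceq p_{j+1}$, so $1\preceq\bar\rho_{j+1}$. If $Z_{j+1}\notin I$, then $\bar\rho_{j+1}=1$. We may therefore assume that $Z_{j+1}\in I$, $\alpha'_{j+1}=1$ and $E_j,E_{j+1}\le1$.

Since $A_{jl}\le A_{j+1,l}$ for $l>j$, we have $A_{jj}\hat m_j\ge\hat g_j-\hat g_{j+1}$. By (6),
$$nU_j(m_j-\hat m_j)\le1-\frac{\alpha_j\hat g_j}{g_j}+\alpha_j\Big(\frac{\hat g_{j+1}}{g_j}-1\Big)\le1-\frac{r_j}{w_j}+\Big|\frac{r_{j+1}\,g_{j+1}}{w_{j+1}\,g_j}-1\Big| .$$
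The numbers $w_j$, $w_{j+1}$ and $g_{j+1}/g_j$ are $1+\tilde O(\rho_j)$, so (11) gives (15). Multiplying by $\sigma_j/U_j\preceq\bar\rho_j$ and using Young's inequality gives (13).

Take $\chi\equiv1$ in (12), so that $\mathcal C=0$. By (13) and (10), the left side of (12) is $\tilde O(\varepsilon^2)$. Finally, $\sum_jm_j\sigma_j\preceq n^{-1}\sum_j\bar\rho_j\le\sqrt{T\,S([0,1])}\preceq\varepsilon^{3/2}$. ∎

Define the residual functional
$$\mathcal R(\varphi)=\frac1n\sum_i\varphi(Z_i)(r_i-1).$$
By (11) and (14), $|\mathcal R(\varphi)|\preceq\varepsilon\|\varphi\|_\infty$. The next lemma gains a power of $n$ for regular $\varphi$.

Let $u_i=\min\{1,|g_i^\circ/g_i-1|+\varepsilon/g_i\}$. If $\bar\rho_i=0$, then $g_i^\circ/g_i=y_ig_i^\circ/w_i$, so $u_i^2\preceq D_i+p_i$. Hence $n^{-1}\sum u_i^2\preceq\varepsilon$ by (10). By Cauchy–Schwarz, (11) and (14),
$$\frac1n\sum_iu_i|r_i-1|\preceq\varepsilon^{3/2}. \tag{16}$$

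**Lemma 6.** *Simultaneously for all functions $\varphi$ on $[0,1]$,*
$$|\mathcal R(\varphi)|\preceq\varepsilon^{3/2}\|\varphi\|_{C^2},\qquad |\mathcal R(\varphi)|\preceq\varepsilon^{9/8}\|\varphi\|_{C^{1/2}} .$$

*Proof.* Let $\|\varphi\|_{C^2}\le1$, and let $\Theta$ have the arcsine law on $[0,1]$. By Fubini's theorem,
$$K(\varphi g)(t)=\pi\int_t^1f(s)\,\mathbb E\varphi(t+\Theta(s-t))\,ds.$$
Since $K$ is injective, the equation $K(\psi f)=\varphi g$ is solved by
$$\psi(t)=\varphi(t)-\frac1{f(t)}\int_t^1f(s)\,\mathbb E\big[(1-\Theta)\varphi'(t+\Theta(s-t))\big]\,ds .$$
The supremum and Lipschitz constant of $\psi$ are $O(1)$.

Put $\Psi_i=\sum_jA_{ij}\psi_jm_j/g_i^\circ$, with $0/0=0$. These numbers are bounded. By (11) and (14),
$$\frac1n\sum_i\Psi_i(r_i-1)=\sum_j\psi_jm_j(\hat\sigma_j-\sigma_j)+\tilde O(\varepsilon^2)=\tilde O(\varepsilon^{3/2}).$$

Next, $g_i^\circ(\Psi_i-\psi_i)=\sum_jA_{ij}(\psi_j-\psi_i)m_j$. Replacing $\psi_j$ by $\psi(s)$ inside the integral defining $A_{ij}$ costs $O(\sum_jm_j\sqrt{\Delta_j})=\tilde O(\varepsilon)$. The function $s\mapsto(\psi(s)-\psi_i)k(s-Z_i)$ has variation $O(1)$. Lemma 2(4) therefore gives
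$$g_i^\circ(\Psi_i-\psi_i)=g_i(\varphi_i-\psi_i)+\tilde O(\varepsilon).$$
Thus $|\Psi_i-\varphi_i|\preceq u_i$, and (16) proves the first bound.

For the second, mollify $\varphi$ at scale $v$. This gives $|\mathcal R(\varphi)|\preceq(\varepsilon v^{1/2}+\varepsilon^{3/2}v^{-3/2})\|\varphi\|_{C^{1/2}}$. Take $v=\varepsilon^{1/4}$. ∎

## 5. A linear representation of the error

Let $\delta=\varepsilon+\|\hat V-V\|_\infty$, which is finite. Then $\hat\mu(J)\lesssim|J|+\delta$ for every $J$.

We need two boundary estimates. By (3), $\hat m_j=(nc_j)^{-1}\sum_{i\le j}A_{ij}\hat m_j/\hat g_i$, and $c_j\ge2\sqrt{Z_i}$ for $i\le j$. Summing over $Z_j<h$ gives, for deterministic $h$,
$$\hat\mu(0,h]\le\frac1{2n}\sum_{Z_i<h}Z_i^{-1/2}=O_P(\sqrt h). \tag{17}$$

At the other end, $\hat g_n=A_{nn}\hat m_n>0$, so $\hat\sigma_n=0$. Since $A_{in}\le A_{i,n-1}$ for $i<n$,
$$0\ge\hat\sigma_n-\hat\sigma_{n-1}\ge c_n-c_{n-1}-1/(n\hat m_n).$$
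Hence $\hat m_n\int(s-Z_n)\,dP_n\lesssim1/n$. Since $\hat m_n\lesssim\delta$, Cauchy–Schwarz gives
$$\int\sqrt{(s-1)_+}\,d\hat\mu\lesssim\sqrt{\delta/n}\le\varepsilon\delta. \tag{18}$$

**Lemma 7.** *Let $x\in[0,1]$, $h\in[\varepsilon^2,\varepsilon]$ and $\omega(z)=|z-x|+h$. Let $\varphi$ be Lipschitz on $[0,C_0]$ and zero on $[0,x]$, with $|\varphi|\le\omega^{-1/2}$ and $|\varphi'|\le\omega^{-3/2}$. Put*
$$\gamma=\varepsilon^{1/4}+\sup_{x\le s\le1}\frac{U(s)+\zeta(s)}{\sqrt{\omega(s)}} .$$
*Then, uniformly in $x$, $h$ and $\varphi$,*
$$\int\varphi\,(\hat g-g)=\mathcal R(\varphi)+\int_0^1\varphi\,(g\nu-fU)+\tilde O(\gamma\delta). \tag{19}$$

*Proof.* Note that $\gamma\delta\ge\varepsilon^{5/4}$ and $|\varphi(z)|\lesssim(z-x)_+\,\omega(z)^{-3/2}$. Integration by parts and Lemma 2(1) give
$$|(\mathbb G_n-G)\varphi|\preceq n^{-1/2},\qquad \mathbb G_n\omega^{-1}\lesssim L. \tag{20}$$
By the definition of $N$ and Fubini's theorem,
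$$\int\varphi\hat g-\frac1n\sum_i\varphi_ir_i=\int\varphi\nu\hat g+\int_{(x,C_0]}K^*(\varphi N)\,d\hat\mu . \tag{21}$$
We estimate the right side in four steps.

*Step 1: moving $\varphi$ outside $K^*$.* Fix $s>x$, and put $H(z)=(\varphi(z)-\varphi(s))k(s-z)$. Then $H(s-)=0$ and
$$|H'(z)|\lesssim\begin{cases}\omega(s)^{-3/2}(s-z)^{-1/2},&0<s-z\le\omega(s)/2,\\ \omega(z)^{-3/2}\omega(s)^{-1/2},&s-z>\omega(s)/2.\end{cases}$$
The second case uses $\omega(z)\le3(s-z)$. Also $|H(0)|\sqrt{\omega(0)}\lesssim\omega(s)^{-1/2}$, because $\omega(0)/s\le\omega(s)/(s-x)$.

By Lemma 3(3), the primitive of $N$ vanishing at $x$ is $\tilde O(\zeta(s)\sqrt{\omega(z)})$ on $[0,s]$. Integration by parts yields
$$K^*(\varphi N)(s)=\varphi(s)K^*N(s)+\tilde O\big(\zeta(s)\omega(s)^{-1/2}\big).$$
Partition $(x,1]$ into $O(L)$ intervals on which $\zeta$ and $\omega$ vary by bounded factors, and use (18) beyond 1. This gives
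$$\int_{(x,C_0]}\zeta\omega^{-1/2}\,d\hat\mu\preceq\int_x^1\zeta\omega^{-1/2}\,ds+\gamma\delta\preceq\gamma\delta .$$
By Lemma 3(4), the last term of (21) is therefore
$$\int_{(x,Z_n]}\varphi\,(Q-U)\,d\hat\mu+\tilde O(\gamma\delta).$$

*Step 2: the term with $Q$.* Let $j<n$ and $Z_{j+1}>x$. Cell $j$ has length $\tilde O(\varepsilon^2)$, so $\omega$ varies on it by a factor $\tilde O(1)$. Lemma 3(2) gives the two bounds
$$\Big|\int\varphi Q\,dP_j\Big|\preceq\min\{\gamma,\ \varepsilon\omega_{j+1}^{-1/2}\},\qquad \Big|\int\varphi Q\,dP_j\Big|\preceq\omega_{j+1}^{-1/2}\sigma_j+\varepsilon^3\omega_{j+1}^{-3/2}.$$
Use the first when $\omega_{j+1}\le\sqrt\varepsilon$. The cells with $\omega_{j+1}\asymp t$ have $\hat\mu$-mass $\tilde O(t+\delta)$, so summing dyadically gives $\tilde O(\varepsilon^{5/4}+\gamma\delta)$. Use the second bound for the remaining cells. By (14), they contribute $\tilde O(\varepsilon^{5/4}+\varepsilon^{9/4}(1+\delta))$. Both totals are $\tilde O(\gamma\delta)$.

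*Step 3: the term with $U$.* On $[x,1]$ we have $|\varphi U|\le\gamma$ and $|(\varphi U)'|\lesssim\gamma/\omega$. Integration by parts and $1-Z_n\preceq\varepsilon^2$ give
$$\int_{(x,Z_n]}\varphi U\,d\hat\mu=\int_0^1\varphi Uf+\tilde O(\gamma\delta).$$

*Step 4: the term with $\nu$.* For $J\subset[0,1]$,
$$\int_J|\hat g-g|\lesssim\delta\big(\varepsilon^{-1/2}|J|+\sqrt{|J|}\big).$$
Indeed, the kernel $\min(k,\varepsilon^{-1/2})$ has variation $2\varepsilon^{-1/2}$, so it contributes $O(\delta\varepsilon^{-1/2})$ pointwise. If $|J|\le\varepsilon$, the rest of the kernel contributes at most $2\sqrt{|J|}\,(\hat\mu+\mu)(J+[0,\varepsilon])\lesssim\delta\sqrt{|J|}$. Longer intervals are cut into pieces of length at most $\varepsilon$.

By Lemma 1, $|\varphi\nu|\lesssim\omega^{-1/2}\min\{(n\omega)^{-1/4},\varepsilon\omega^{-1/2}\}$. Each dyadic range of $\omega\ge\varepsilon^2$ therefore contributes $O(\varepsilon^{1/4}\delta)$ to $\int|\varphi\nu||\hat g-g|$. Thus $\int\varphi\nu\hat g=\int\varphi\nu g+\tilde O(\gamma\delta)$.

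Inserting the four steps and (20) into (21) gives (19). ∎

## 6. Proof of the theorem

Fix a smooth probability density $\vartheta$ supported in $[0,1]$, and put
$$\varphi_{x,h}(z)=\int k(z-x-hu)\,\vartheta(u)\,du .$$
This function vanishes for $z\le x$, and $|\varphi_{x,h}^{(l)}|\lesssim\omega^{-1/2-l}$ for $l=0,1,2$. So Lemma 7 applies to a constant multiple of it. Moreover,
$$\int\varphi_{x,h}\,(\hat g-g)=\int(\hat V-V)(x+hu)\,\vartheta(u)\,du. \tag{22}$$

### Part (d)

By (11), (14) and (20),
$$|\mathcal R(\varphi_{x,h})|\preceq\varepsilon+h^{-1/2}\varepsilon^2\preceq\varepsilon.$$
By Lemma 1, the deterministic integral in (19) is also $\tilde O(\varepsilon)$.

Take $h=\varepsilon^2L^{M}$, so that $\gamma\lesssim L^{-M/2}$. Uniformly in $x\in[0,1]$, the quantity (22) is then at most $L^C(\varepsilon+L^{-M/2}\delta)$ in absolute value, where $C$ does not depend on $M$.

The function $\hat V$ is nonnegative and decreasing, while $V$ is Lipschitz and vanishes beyond 1. Comparing $\hat V$ with its averages on either side gives
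$$\delta\lesssim L^C(\varepsilon+L^{-M/2}\delta)+h+\hat\mu(0,h].$$
Choose $M>2C$ and use (17). Then $\delta\preceq\varepsilon$ with probability tending to one. This proves (d). We add this event to $\Omega_n$.

### Part (c)

Since $\int(\hat g-g)=\int b=0$, we may assume that $\varphi(0)=0$. Apply Lemma 7 to a multiple of $\varphi$, with $x=0$ and $h=\varepsilon$. Then $\gamma\delta\preceq\varepsilon^{5/4}$, and $\mathcal R(\varphi)=\tilde O(\varepsilon^{3/2})$ by Lemma 6. By Lemma 1 and dominated convergence, $\varepsilon^{-1}\int\varphi(g\nu-fU)\to\int\varphi b$.

### Localizing the energy

For the pointwise results we must remove the logarithmic losses in (14). Fix $x\in[0,1)$; constants may now depend on $x$. Put
$$\ell=\varepsilon^{1/20},\qquad \mathcal E_x=\frac1n\sum_{|Z_i-x|\le\ell}E_i .$$
We claim that
$$\mathcal E_0=O_P(\varepsilon^2),\qquad \mathcal E_x=O_P(\varepsilon^{2+1/50})\quad(0<x<1). \tag{23}$$

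Choose a smooth function $\chi$ with values in $[0,1]$, equal to 1 on $[x-\ell,x+\ell]$, zero outside $[x-2\ell,x+2\ell]$, and with $\|\chi\|_{C^2}\lesssim\ell^{-2}$. Use the weights $\chi_j=\chi(Z_j)$ in (12).

The oscillation of $\chi$ on any cell is $\tilde O(1/(n\ell))$. Also $n^{-1}\sum_i|y_i-\hat y_i|(\hat g_i+g_i^\circ)\lesssim1$, by (11) and (14). Hence
$$\mathcal C=\frac1n\sum_i(y_i-\hat y_i)\Gamma(Z_i)+\tilde O\Big(\frac1{n\ell}\Big),\qquad \Gamma(z)=\int(\chi(s)-\chi(z))k(s-z)\,d(\hat\mu-\mu^\circ)(s).$$

Let $W(s)=(\hat\mu-\mu^\circ)(s,\infty)$. By part (d) and Lemma 2(4), $\|W\|_\infty\preceq\varepsilon$. Integration by parts gives
$$\Gamma(z)=\int_0^{C_0}k(s-z)\Big[\chi'(s)-\frac{\chi(s)-\chi(z)}{2(s-z)}\Big]W(s)\,ds .$$
The bracket and its $z$-derivative are $O(\ell^{-2})$. Also $\int|k(s-z)-k(s-z')|\,ds\lesssim|z-z'|^{1/2}$. Thus $\|\Gamma\|_{C^{1/2}}\preceq\varepsilon\ell^{-2}$.

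The function $\Gamma$ vanishes beyond $x+2\ell$. On $[0,x+2\ell]$, both $g$ and $g^\circ$ are bounded below, the latter by Lemma 2(4). There (11) gives
$$y_i-\hat y_i=(r_i-1)/g_i+O(u_i|r_i-1|+E_i).$$
Apply (14), (16), and the second bound of Lemma 6 to $\Gamma/g$. We obtain
$$|\mathcal C|\preceq\varepsilon^{17/8}\ell^{-2}=\varepsilon^{2+1/40}.$$

Now insert (13) into (12), use $|\chi_{j+1}-\chi_j|\preceq1/(n\ell)$, and absorb the $E$-terms on the left. With $J=[x-3\ell,x+3\ell]\cap[0,1]$, this gives
$$\mathcal E_x\le C\,D(J)+\tilde O\big(S(J)+\varepsilon^{2+1/40}\big).$$
By Lemma 1, $\int_Je^2\lesssim\varepsilon^2$ if $x=0$, and $\int_Je^2\lesssim\varepsilon^2\ell$ if $x>0$. Lemma 4 now proves (23).

Let $x'\ge0$ with $|x'-x|\le h$. Use a smooth cutoff to split $\varphi_{x',h}$ into a part supported in $[x-\ell,x+\ell]$ and a part with $C^2$-norm $O(\ell^{-5/2})$. Apply (11) and (20) to the first part and Lemma 6 to the second. This yields
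$$|\mathcal R(\varphi_{x',h})|\le C\big(\sqrt{L\,\mathcal E_x}+h^{-1/2}\mathcal E_x\big)+\tilde O(\varepsilon^{11/8}). \tag{24}$$

### Part (b) for $0<x<1$

Take $h=\varepsilon^{3/2}$ and $x'\in\{x-h,x\}$. Then $\gamma\lesssim\varepsilon^{1/4}$, and $\mathcal R(\varphi_{x',h})=o_P(\varepsilon)$ by (23) and (24).

By Lemma 1, $(g\nu-fU)/\varepsilon\to b$ uniformly on $[x/2,1)$. Also $\varphi_{x',h}\to k(\cdot-x)$ in $L^1[0,1]$. By (19) and (22), for both values of $x'$,
$$\int\hat V(x'+hu)\,\vartheta(u)\,du=V(x)+\varepsilon\,Kb(x)+o_P(\varepsilon).$$
By monotonicity, $\hat V(x)$ lies between these two averages.

### Part (b) for $x=0$

Take $h=\varepsilon^2$. Since $U(s)\lesssim\varepsilon^{3/4}s^{1/4}$, we again have $\gamma\lesssim\varepsilon^{1/4}$. By (23) and (24), $\mathcal R(\varphi_{0,h})=O_P(\varepsilon\sqrt L)$.

By Lemma 1, both $\int_0^1\varphi_{0,h}fU$ and $\int_0^\varepsilon\varphi_{0,h}\,g|\nu|$ are $O(\varepsilon)$. On $[\varepsilon,1]$,
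$$\varphi_{0,h}(z)=z^{-1/2}(1+O(h/z)),\qquad g\nu=\pi a\varepsilon z^{-1/2}+O(\varepsilon+\varepsilon^{3/2}/z).$$
Therefore
$$\int_0^1\varphi_{0,h}\,(g\nu-fU)=\pi a\,\varepsilon\log(1/\varepsilon)+O(\varepsilon)=\frac{g(0)\lambda(0)}{3\pi}\,\varepsilon L+O(\varepsilon).$$
By (17), $\hat V(0)$ differs from $\int\hat V(hu)\vartheta(u)\,du$ by at most $\pi\hat\mu(0,h]=O_P(\varepsilon)$. Equations (19) and (22) complete the proof of (b).

### Part (a)

This follows from (b) and the identity
$$\hat F(x)-F(x)=\frac{(1-F(x))\,(\hat V(0)-V(0))-(\hat V(x)-V(x))}{\hat V(0)} .\qquad∎$$
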